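\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frj}{\mathfrak{j}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
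\DeclareMathOperator{\Spec}{Spec}

\title[Approximation of Valuation Ideals]{Uniform Approximation of Valuation Ideals on Normal Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper extends the approximation theorem of Ein, Lazarsfeld and Smith to arbitrary normal singularities, with a power-saving error term. It also determines exactly which valuations have ideals that can be approximated by powers.

Let $(R,\frm)$ be a normal local domain essentially of finite type over a perfect field $k$, of any characteristic. Let $\nu$ be a rank one valuation of its fraction field $K$, centered on $R$. For $m\in\RR$ put $\fra_m=\{f\in R\mid \nu(f)\ge m\}$. For $m>0$, define the \emph{shift}
\[
e(m)=\inf\big\{e\ge 0 \ \big|\ \fra_{m\ell}\subseteq\fra_{m-e}^{\ell}\text{ for all }\ell\in\NN\big\}\ \in\ [0,m].
\]
Recall that $\nu$ is \emph{Abhyankar} if its rational rank and its residual transcendence degree over $k$ add up to the transcendence degree of $K/k$. The main theorem of \cite{ELS} says that $e(m)$ is bounded when $\nu$ is Abhyankar, $R$ is regular and $k$ has characteristic zero. Datta \cite{Da} proved the same for regular rings in characteristic $p$. Blum \cite[\S3]{Bl} allowed valuations of finite log discrepancy $A(\nu)$ and klt singularities, obtaining
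\[
\mathrm{Jac}_R^{\ell}\cdot\fra_{m\ell}\ \subseteq\ \fra^{\ell}_{m-\lceil A(\nu)\rceil}.
\]
The Jacobian factor vanishes along the whole singular locus. Our main result has no such factor, and it asks nothing of the singularities beyond normality.

\begin{thmA}\label{A}
There is an exponent $\theta<1$, depending only on $R$, with the following property. For every Abhyankar valuation $\nu$ centered on $R$ there is a constant $C$ such that
\[
\fra_m^{\ell}\ \subseteq\ \fra_{m\ell}\ \subseteq\ \fra_{m-Cm^{\theta}}^{\ell}
\]
for all $m>0$ and all $\ell\in\NN$.
\end{thmA}

The method applies to all valuations, and it gives a dichotomy governed by the volume
\[
\vol(\nu)=\lim_{m\to\infty}\frac{\operatorname{length}(R/\fra_m)}{m^{\dim R}/(\dim R)!}.
\]

\begin{thmA}\label{B}
Let $\nu$ be any rank one valuation centered on $R$. If $\vol(\nu)>0$, then $e(m)=o(m)$. If $\vol(\nu)=0$, then $e(m)=m$ for every $m$.
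\end{thmA}

\noindent The estimate $o(m)$ cannot be improved in this generality, even in the plane (Remark \ref{slow}). Theorem \ref{A} also has a version for reducible divisors.

\begin{corA}\label{C}
Let $\phi\colon Y\to\Spec R$ be proper and birational with $Y$ normal, and let $D$ be an effective divisor contracted to the closed point. Then there is a constant $C$ such that, for all $m\gg0$ and all $\ell\in\NN$,
\[
\phi_*\OO_Y(-m\ell D)\ \subseteq\ \big[\phi_*\OO_Y(-\lfloor m-Cm^\theta\rfloor D)\big]^{\ell}.
\]
\end{corA}

At a smooth point, one may ask whether Blum's condition $A(\nu)<\infty$ is necessary for a bounded shift. Say that $\nu$ has \emph{asymptotic shift at most $e$} if for each $m$ one has $\fra_{m\ell}\subseteq\fra_{m-e}^\ell$ for all $\ell\gg0$.

\begin{thmA}\label{D}
\textup{(i)} Let $R$ be the local ring of a closed point on a smooth complex surface, and suppose $\nu(\frm)=1$. If $\nu$ has asymptotic shift at most $e$, then
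\[
A(\nu)\ \le\ e+1+\sup_{0\ne f\in\frm}\frac{\nu(f)}{\ord(f)}\ <\ \infty.
\]
In particular, $e(m)$ is bounded if and only if $A(\nu)<\infty$.

\textup{(ii)} Over a suitable field of characteristic zero, there is a valuation centered at the origin of $\A^3$ such that $A(\nu)=\infty$ and $\fra_{m\ell}\subseteq\fra_{m-10}^{\ell}$ whenever $\ell\ge m$.
\end{thmA}

Two questions are left open. We do not know whether one can take $\theta=0$ in Theorem \ref{A} for every normal $R$. Nor do we know whether, at a smooth point of dimension at least three, a bounded shift for \emph{all} $\ell$ forces $A(\nu)<\infty$.

For divisorial valuations, the estimate $e(m)=o(m)$ is a local counterpart of the envelope conjecture of Boucksom and Jonsson \cite{BJ2}. That conjecture was recently proved by Wu \cite{Wu} in characteristic zero and by Fang, Han and Xia \cite{FHX} in general. Their theorems are qualitative, and the point of Theorem \ref{A} is the rate. Norms along finite projections are used there as well as here. On smooth projective varieties, a global analogue of Theorem \ref{B} is found in the study of valuations of linear growth in \cite{BJ1}.

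The proof goes as follows. Embed a model $X$ of $R$ in affine space, and view $\nu$ as a point of $X$ over a valued field. The ambient ball of radius $\exp(-t)$ about this point defines a valuation $\mu_t$ on a polynomial ring, where the smooth theory applies (\S1). We must then bound the relative error $\delta(t)$ made in replacing $\nu$ by $\mu_t$. The main technical result (\S3) shows that $\delta(t)$ drops by a fixed factor whenever $t$ is multiplied by a fixed constant. For this we multiply together the Taylor polynomials of a function over the sheets of a finite projection: one sheet passes close to $\nu$ and contributes no error. Normality is needed to compare the sheets, which we do by a uniform Schwarz lemma (\S2). Corollary \ref{C} and Theorem \ref{D} are proved in \S4.

\section{Thickenings of a Valuation}

In this section we attach two families of valuations to $\nu$, and we bound the shift in terms of the second family.

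\subsection{Coordinates and balls}
Write $R$ as a localization of the coordinate ring $S$ of a normal affine variety $X$ of dimension $n$. By separable Noether normalization, there is a presentation $S=P/I$ with $P=k[z_1,\dots,z_N]$, such that $S$ is finite and generically separable over $A=k[z_1,\dots,z_n]$. Let $\pi$ be the projection to $\A^n$, and let $d$ be the degree of $\pi|_X$. We write $D^\alpha$ for the Hasse derivatives of $P$, and $\partial^\beta$ for the extensions to $K$ of the Hasse derivatives of $A$.

\begin{lemma}\label{disc}
There is a non-constant $\Delta\in A$, lying in the Jacobian ideal of $S$, such that $S_\Delta$ is \'etale over $A_\Delta$ and $\Delta^{|\beta|}\partial^\beta S\subseteq S$ for all $\beta$.
\end{lemma}

\begin{proof}
Let $\zeta\in S$ be a primitive element, with minimal polynomial $\chi(z,T)$ and discriminant $\Delta_0$. Then $\Delta_0S\subseteq A[\zeta]$, and $\chi_T(z,\zeta)$ divides $\Delta_0$ in $S$. By Hensel's lemma, the equation $\chi(z+\Delta_0^2h,\zeta+\Delta_0U)=0$ has a solution $U\in(h)S[[h_1,\dots,h_n]]$. Thus the homomorphism $g\mapsto\sum\partial^\beta g\cdot(\Delta_0^2h)^\beta$ is congruent to the identity modulo $\Delta_0$ on $A[\zeta]$, and it multiplies $\Delta_0$ by a unit. It therefore maps $S$ into $S[[h]]$. Take a suitable multiple of $\Delta_0^2$.
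\end{proof}

Throughout, $\KK$ denotes a complete algebraically closed extension of $k$, with a valuation $v$ that is trivial on $k$ and has value group $\RR$. We enlarge $\KK$ as needed. A \emph{point} has coordinates in the valuation ring $\KK^\circ$, and $v$ of a vector is the minimum over its entries. For a point $x$ of $\A^N$ and $t>0$, set
\[
B(x,t)=\{z\mid v(z-x)\ge t\},\qquad v_{x,t}(g)=\min_\alpha\big(v(D^\alpha g(x))+t|\alpha|\big).
\]
Then $v_{x,t}$ is a valuation on $P$, equal to the minimum of $v(g)$ on $B(x,t)$. It satisfies
\begin{equation}\label{deriv}
v_{x,t}(D^\alpha g)\ \ge\ v_{x,t}(g)-t|\alpha|.
\end{equation}
Call $z\in B(x,t)$ \emph{generic} if $v(g(z))=v_{x,t}(g)$ for all $g\in P$. Generic points exist after enlarging $\KK$. If $z$ is generic, so is every $z'$ with $v(z'-z)>t$. Looking at a term of top degree shows that $v_{x,t}(\Delta)\le t\deg\Delta$.

Let $y$ be a point of $X$, and let $h\in\KK^n$ satisfy $v(h)>v(\Delta(y))$. By Lemma \ref{disc}, the formula $g(y_h)=\sum\partial^\beta g(y)h^\beta$ defines a point $y_h$ of $X$, with
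\begin{equation}\label{lift}
\pi(y_h)=\pi(y)+h,\qquad v(y_h-y)\ge v(h)-v(\Delta(y)).
\end{equation}
Finally, fix a point $\xi$ of $X$ with $\nu(f)=v(f(\xi))$ for all $f\in S$.

\subsection{Thickening along $X$}
For $t>\nu(\Delta)$ and $f\in S$, put
\[
\nu_t(f)=\min_\beta\big(\nu(\partial^\beta f)+t|\beta|\big).
\]
This is a valuation, and
\begin{equation}\label{nut}
\min\{\nu(f),\,t-\nu(\Delta)\}\ \le\ \nu_t(f)\ \le\ \nu(f).
\end{equation}
In particular $\nu_t$ is centered on $R$. Let $\eps(t)\in[0,1]$ be the least number such that $\nu_t\ge(1-\eps(t))\nu$ on $R$.

\begin{lemma}\label{eps}
\textup{(i)} If $\nu$ is Abhyankar, then $\eps(t)=0$ for $t\gg0$.

\textup{(ii)} If $\vol(\nu)>0$, then $\eps(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
(i) By \cite[Proposition 2.8]{ELS} and \cite[Theorem 1.1]{KK}, there is an affine model $\Spec S'$ of $K$ on which $\nu$ has a center, such that the local ring $R'$ of the center is regular and has regular parameters $x_1,\dots,x_r$ with rationally independent values. The valuation ideals of $R'$ are then generated by monomials in the $x_i$.

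Choose $b\in S$ with $S'\subseteq S[1/b]$. By \eqref{nut}, for large $t$ the valuations $\nu_t$ and $\nu$ agree on $b$, on the $x_i$, and on a finite set of generators of $S'$. Then $0\le\nu_t\le\nu$ on $S'$, so $\nu_t\ge0$ on $R'$. The description of the valuation ideals now gives $\nu_t\ge\nu$ on $R'$. Hence $\nu_t=\nu$.

(ii) Let $r=\dim R$. By \cite[Theorems 1.1 and 6.5]{Cu}, the volume exists as a limit and equals $\inf_m\mult(\fra_m)/m^r$. For fixed $m$ and large $t$, \eqref{nut} gives $\fra_m(\nu_t)=\fra_m(\nu)$. Since $\nu_t\le\nu$, it follows that $\vol(\nu_t)\to\vol(\nu)$.

We now compare lengths, as in \cite[Proposition 2.7]{LX}. Suppose that $\nu(f)=M>0$ and $\nu_t(f)=(1-\eps)M$. Multiplication by $f^j$ embeds $R/\fra_{\eps jM}(\nu_t)$ in $\fra_{jM}(\nu)/\fra_{jM}(\nu_t)$. Letting $j\to\infty$ and then varying $f$, we get
\[
\eps(t)^r\,\vol(\nu_t)\ \le\ \vol(\nu_t)-\vol(\nu).\qedhere
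\]
\end{proof}

\subsection{Thickening in affine space}
Put $\mu_t=v_{\xi,t}$ and $\frb^t_m=\{g\in P\mid\mu_t(g)\ge m\}$. For $m>0$, the ideal $\frb^t_mR$ is $\frm$-primary and is contained in $\fra_m$.

Let $\VV$ be the compact space of semivaluations $w\colon R\to[0,\infty]$ with $w(\frm)=1$. Each ideal defines a continuous function on $\VV$, and $\VV$ detects integral dependence over $\frm$-primary ideals. For $w\in\VV$ set
\[
G_t(w)=\inf_{m>0}\frac{w(\frb_m^t)}{m}=\lim_{m\to\infty}\frac{w(\frb_m^t)}{m}.
\]
Thus $G_t(w)\ge\lambda$ means that $w\ge\lambda\mu_t$ on $P$. Let $\delta(t)\in[0,1]$ be the least number such that
\begin{equation}\label{delta}
w(f)\ \ge\ (1-\delta(t))\,\nu(f)\,G_t(w)\qquad\text{for all }w\in\VV,\ 0\ne f\in R.
\end{equation}
It is a non-increasing function of $t$.

The next lemma is the smooth theory of \cite{ELS} and \cite{Da}, with an explicit constant.

\begin{lemma}\label{smooth}
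For all $w\in\VV$ and $m>0$, one has $w(\frb^t_m)\le(m+Nt)\,G_t(w)$.
\end{lemma}

\begin{proof}
Write $\mu=\mu_t$, $\frb_\bullet=\frb^t_\bullet$ and $m'=m+Nt$.

In characteristic zero, let $\frj$ be the asymptotic multiplier ideal of $\frb_\bullet$ of index $m'$. Then $\frb_{m'\ell}\subseteq\frj^\ell$ for all $\ell$ \cite[Theorem 1.7]{ELS}, so it is enough to show that $\frj\subseteq\frb_m$. Compute $\frj$ on a log resolution of $\frb_{im'}$, with $i$ sufficiently divisible. Near the center of $\mu$, choose local coordinates $y_1,\dots,y_N$ in which this ideal is monomial. By definition, each $g\in\frj$ satisfies
\[
\mu(g)+\mu\big(\det(\partial z/\partial y)\big)\ \ge\ m'-\textstyle\sum_j\mu(y_j).
\]
For first derivatives, \eqref{deriv} extends to rational functions. Hence $\mu(\det(\partial y/\partial z))\ge\sum_j\mu(y_j)-Nt$, and so $\mu(g)\ge m$.

In characteristic $p$, let $g\in P$ be non-zero with $\mu(g)>0$. Let $q$ be a power of $p$, and set $i=\lceil qm'/\mu(g)\rceil$. Write $g^i=\sum g_\alpha^qz^\alpha$ with $0\le\alpha_j<q$. The projection $g^i\mapsto g_\alpha^q$ is $P^q$-linear, so it is a $P$-linear combination of the $D^\beta$ with all $\beta_j<q$. By \eqref{deriv}, $g_\alpha\in\frb_m$. Thus $i\,w(g)\ge q\,w(\frb_m)$, and we let $q\to\infty$.
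\end{proof}

We will use Huneke's uniform Brian\c con--Skoda theorem \cite[Theorem 4.13]{Hu}: there is an integer $c=c(R)$ such that
\begin{equation}\label{BS}
\overline{\fra^{\,i}}\subseteq\fra^{\,i-c}\qquad\text{for all ideals }\fra\subseteq R\text{ and all }i\ge c.
\end{equation}

\begin{proposition}\label{shift}
For all $m,t>0$,
\[
e(m)\ \le\ m\,\delta(t)+(N+c+1)\sqrt{mt}.
\]
\end{proposition}

\begin{proof}
Put $m_0=\sqrt{mt}$ and $i=\lfloor(1-\delta(t))m/(m_0+Nt)\rfloor$. Then
\[
(i-c)m_0\ \ge\ m-m\,\delta(t)-(N+c+1)m_0.
\]
If $i\le c$, the assertion follows from $e(m)\le m$. Otherwise, \eqref{delta} and Lemma \ref{smooth} give $w(\fra_{m\ell})\ge i\ell\,w(\fra_{m_0})$ for all $w\in\VV$. Hence
\[
\fra_{m\ell}\ \subseteq\ \overline{\fra_{m_0}^{i\ell}}\ \subseteq\ \fra_{m_0}^{(i-c)\ell}\ \subseteq\ \fra_{(i-c)m_0}^{\ell}.\qedhere
\]
\end{proof}

The number $\delta(t)$ also controls the lifting of functions from $X$ to affine space.

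\begin{lemma}\label{lifting}
Let $0\ne f\in\frm$, and suppose that $\delta(t)<\delta<1$ or that $\delta=1$. Then $f^i\in\frb^t_{(1-\delta)i\nu(f)}R$ for all $i\gg0$.
\end{lemma}

\begin{proof}
The case $\delta=1$ is trivial. Otherwise choose $\delta'\in(\delta(t),\delta)$. For $m\in\NN$, the open sets
\[
\big\{w\in\VV\ \big|\ w(f)>(1-\delta')\nu(f)\,w(\frb^t_m)/m\big\}
\]
cover $\VV$, and they increase as $m$ becomes more divisible. So one of them is all of $\VV$. For that $m$, the element $f^i$ is integral over $(\frb_m^tR)^{\lfloor i(1-\delta')\nu(f)/m\rfloor}$. Now apply \eqref{BS}.
\end{proof}

\section{A Schwarz Lemma on Normal Varieties}

In this section we show that a function which is small at a general point of a ball in $X$ is small on all the nearby sheets. The constants depend only on $X$, its coordinates and $\Delta$. In particular they do not depend on $\KK$ or on the points involved.

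We say that $g$ has \emph{order at least $J$} at a point $y$ of $X$ if it lies in the $J$-th power of the maximal ideal of $y$ in $S\otimes_k\KK$.

\begin{proposition}\label{schwarz}
There is an integer $C_0\ge1$ with the following property. If $x,y$ are points of $X$, and $g\in S\otimes_k\KK^\circ$ has order at least $C_0J$ at $y$ for some $J\in\NN$, then $v(g(x))\ge J\,v(x-y)$.
\end{proposition}

We first prove a version of Chevalley's lemma, in which the required order is not linear in $J$. A theorem of Hochster and Huneke then makes it linear. This combination goes back to the work of Huneke, Katz and Validashti on symbolic topologies \cite{HKV}.

\begin{lemma}\label{chev}
For each $C_1>0$ there is an integer $J_0\ge1$ such that $v(g(x))\ge C_1v(x-y)$ whenever $x,y$ are points of $X$ and $g\in S\otimes_k\KK^\circ$ has order at least $J_0$ at $y$.
\end{lemma}

\begin{proof}
Suppose that for each $J$ there is a counterexample $(\KK_J,x_J,y_J,g_J)$ in which $g_J$ has order at least $J$. Rescale so that $v(x_J-y_J)=1$, and lift $g_J$ to a polynomial $\sum c_{\alpha,J}(z-y_J)^\alpha$ over $\KK_J^\circ$. Fix a non-principal ultrafilter. Let $\LL$ be the ring of sequences in $\prod\KK_J$ whose valuations are bounded below, modulo the sequences whose valuations tend to $\infty$ along the ultrafilter. It is a complete algebraically closed valued field.

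In the limit we obtain $x,y\in X(\LL^\circ)$ with $v(x-y)=1$, and a series $g=\sum c_\alpha(z-y)^\alpha$ over $\LL^\circ$. This series is an analytic function on the formal fibre
\[
W=\{z\in X_\LL\mid v(z-y)>0\},
\]
and $v(g(x))\le C_1$.

Bosch's theorem \cite[Satz 6.1]{Bo} states that the formal fibres of a distinguished equidimensional affinoid space are connected. It applies here because $X$ is geometrically reduced. As $X_\LL$ is normal, the local rings of $W$ and their completions are domains. By the identity theorem, $g$ is non-zero in $\widehat\OO_{W,y}$.

So there are linear forms $l_1,\dots,l_{n-1}$ in $z-y$ such that $\widehat\OO_{W,y}/(g,l)$ has finite length, say $a$. In particular
\[
\dim_\LL\ \LL[[z-y]]\big/\big(I+(g,l)+(z-y)^{a+1}\big)\ \le\ a.
\]
This inequality expresses the non-vanishing of a minor, which is a polynomial in $y$ and in finitely many coefficients of $g$ and $l$. It therefore holds for $(y_J,g_J,l_J)$ for infinitely many $J$, where the $l_J$ represent $l$. But for $J>a$, the ring in question is the quotient of the positive-dimensional local ring $\widehat\OO_{y_J}/(l_J)$ by the $(a+1)$-st power of its maximal ideal. Its length is at least $a+1$, a contradiction.
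\end{proof}

The following form of the maximum principle will absorb the Jacobian factor. Put $c_1=d\deg\Delta$.

\begin{lemma}\label{max}
Let $x$ be a point of $X$, let $s>0$, and let $g\in S\otimes_k\KK$. Then some $x'\in X\cap B(x,s)$ satisfies $v(g(x'))\le v(g(x))$ and $v(\Delta(x'))\le c_1s$.
\end{lemma}

\begin{proof}
Let $U\subseteq X$ be the preimage of the polydisc $B(\pi x,ds)\subseteq\A^n$. Each coordinate $z_i$ satisfies a monic equation $\chi_i$ of degree $d$ over $A$. For $y\in U$ we have $v(\chi_i(\pi x,y_i))\ge ds$. Hence $v(y_i-\zeta)\ge s$ for some root $\zeta$ of $\chi_i(\pi x,T)$. So $U$ is covered by finitely many disjoint balls of the form $B(\,\cdot\,,s)$.

The affinoid algebra of $U\cap B(x,s)$ is therefore a direct factor of that of $U$. It is finite and torsion-free over the Tate algebra of the polydisc, and we may form the characteristic polynomial of $g$ over this Tate algebra. Choose a point $b$ of the polydisc at which $\Delta$ and all the coefficients of this polynomial take their minimal valuations. Then $v(\Delta(b))\le c_1s$. Comparing Newton polygons at $b$ and at $\pi x$, we find a root at $b$ of valuation at most $v(g(x))$. As $\pi$ is \'etale over $b$, this root is $g(x')$ for some $x'\in U\cap B(x,s)$ over $b$.
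\end{proof}

\begin{proof}[Proof of Proposition \ref{schwarz}]
Take $J_0$ from Lemma \ref{chev} with $C_1=2c_1+1$, and set $C_0=n+J_0$.

For fixed $J$, and for $g$ represented by a polynomial of bounded degree, the assertion is a first-order statement about valued fields with parameters in $k$. The theory of algebraically closed non-trivially valued fields is model complete \cite{Ro}. So we may assume that $y$ and $g$ are defined over an algebraic closure of $k(\varpi)$, where $v(\varpi)>0$. They are then defined over the coordinate ring $V\subseteq\KK^\circ$ of a smooth affine curve over $\bar k$.

The $\bar k$-algebra $V\otimes_kS$ is reduced and equidimensional, and its Jacobian ideal $\mathcal J$ contains $\Delta$. Let $\frq\subseteq V\otimes_kS$ be the kernel of evaluation at $y$, a prime of height $n$. By \cite[Theorem 1.1(c)]{HH},
\[
\mathcal J^{J+1}\,\frq^{(J(n+J_0-1))}\ \subseteq\ \big(\frq^{(J_0)}\big)^J.
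\]
Since $g\in\frq^{(C_0J)}$, we get $\Delta^{J+1}g\in(\frq^{(J_0)})^J$. We may assume that $J\ge1$ and that $s=v(x-y)$ is positive and finite. With $x'$ as in Lemma \ref{max},
\[
v(g(x))\ \ge\ v(g(x'))\ \ge\ JC_1s-(J+1)c_1s\ \ge\ Js.\qedhere
\]
\end{proof}

We will apply the Schwarz lemma through a three-ball inequality. For $f\in S$ and a point $y$ of $X$, let $f[y,s]$ be the minimum of $v(f)$ on $X\cap B(y,s)$. Put $C_2=2C_0$.

\begin{proposition}\label{three}
Let $f\in S$, let $y$ be a point of $X$ with $f(y)\Delta(y)\ne0$, and let $r\ge s>0$. Assume that $v(\partial^\beta f(y))\ge v(f(y))-r|\beta|$ for all $\beta$. Then
\[
v(f(y))-f[y,s]\ \le\ C_2\,\frac rs\,\big(f[y,C_2s]-f[y,s]\big).
\]
\end{proposition}

\begin{proof}
Fix $\sigma<f[y,s]$ and let $i\gg0$. By the spectral radius formula for affinoid algebras \cite[\S6.2.3]{BGR}, the function $f^i$ agrees on $X\cap B(y,s)$ with a convergent series
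\[
F=\sum c_\alpha(z-y)^\alpha,\qquad v(c_\alpha)\ge i\sigma-s|\alpha|.
\]
Put $H=i\,(v(f(y))-\sigma)$ and $J=\lfloor H/(C_2r)\rfloor$. Let $F_0$ be the part of $F$ of degree less than $C_0J$, and let
\[
T=\sum_{|\beta|<C_0J}\partial^\beta(f^i)(y)\,(\pi z-\pi y)^\beta.
\]
By hypothesis, the coefficients of $T$ have valuation at least $i\sigma+H-rC_0J\ge i\sigma+Js$.

The polynomial $F_0-T$ has order at least $C_0J$ at $y$ on $X$, and its coefficients have valuation at least $i\sigma-C_0Js$. For $x\in X\cap B(y,C_2s)$, Proposition \ref{schwarz} therefore gives
\[
v\big((F_0-T)(x)\big)\ \ge\ i\sigma-C_0Js+JC_2s\ \ge\ i\sigma+Js.
\]
The same lower bound holds for $T(x)$ and for $(F-F_0)(x)$. Thus $i\,f[y,C_2s]\ge i\sigma+Js$. Divide by $i$, let $i\to\infty$, and let $\sigma$ increase to $f[y,s]$.
\end{proof}

\section{Contraction of the Error}

Here is the estimate on which our main results rest.

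\begin{theorem}\label{main}
There is a constant $\Theta>1$, independent of $\nu$, such that
\[
\delta(\Theta t)\ \le\ \Big(1-\frac1{2d}\Big)\max\{\delta(t),\,8\eps(t)\}
\]
whenever $t>\nu(\Delta)$ and $\eps(t)\le1/8$.
\end{theorem}

Let us first deduce Theorems \ref{A} and \ref{B}. Suppose that $\nu$ is Abhyankar. By Lemma \ref{eps}(i), iterating Theorem \ref{main} gives $\delta(t)=O(t^{-\rho})$, where $\rho>0$ is defined by $\Theta^{-\rho}=1-\frac1{2d}$. Taking $t=m^{1/(1+2\rho)}$ in Proposition \ref{shift} proves Theorem \ref{A}, with
\[
\theta=\frac{1+\rho}{1+2\rho}.
\]
If $\vol(\nu)>0$, then Lemma \ref{eps}(ii) and Theorem \ref{main} give $\delta(t)\to0$. Proposition \ref{shift} then shows that $e(m)=o(m)$. Finally, if $e(m)<m$ for a single $m$, then $\fra_{m\ell}\subseteq\frm^\ell$ for all $\ell$, and so $\vol(\nu)>0$. This proves Theorem \ref{B}.

\begin{proof}[Proof of Theorem \ref{main}]
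Set
\[
\kappa=8d,\qquad L=6d\kappa C_2(1+\deg\Delta),\qquad \Theta=12\kappa^2C_2^{\,\kappa C_2L}.
\]
Fix $\delta\in(0,1]$ with $\delta\ge8\eps(t)$, such that $\delta>\delta(t)$ or $\delta=1$. Define $\lambda\in(1,2d]$ by $\lambda^{-1}=1-(1-\frac1{2d})\delta$. It suffices to prove that $\delta(\Theta t)\le1-\lambda^{-1}$.

Suppose not. Then $w(f)<\lambda^{-1}\nu(f)\,G_{\Theta t}(w)$ for some $w\in\VV$ and some non-zero $f\in\frm$. Rescale $w$ so that $w(f)=\nu(f)$, and realize it by a point $x$ of $X$. Then $v(g(x))\ge\lambda\mu_{\Theta t}(g)$ for all $g\in P$. Applying this to the derivatives of $g$ and using \eqref{deriv}, we find that
\begin{equation}\label{dom}
v_{x,t}\ge\mu_t\qquad\text{and}\qquad v_{x,\lambda t'}\ge\lambda\mu_{t'}\quad\text{for }0<t'\le\Theta t.
\end{equation}

Replace $f$ by a unit times a high power of $f$. By Lemma \ref{lifting}, we may assume that $f$ lies in $S$ and has a lift $\tilde f\in P$ with
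\[
\mu_t(\tilde f)\ge(1-\delta)M,\qquad\text{where }M=\nu(f)=v(f(x)).
\]
We may also assume that $\eta=\delta M/\kappa$ is at least $\Theta t$. We will construct a polynomial that violates \eqref{dom}.

\smallskip
\emph{Choice of scale.} For $s\ge t$, the function $s\mapsto f[x,s]$ is non-decreasing. By \eqref{dom}, it takes values in $[(1-\delta)M,M]$. So among the numbers $s=4\kappa tC_2^{\,i}$ with $0\le i<\kappa C_2L$, there is one for which
\begin{equation}\label{pigeon}
f[x,C_2s]-f[x,s]\ \le\ \frac{\eta}{C_2L}.
\end{equation}
Put $s_1=C_2s$ and $t'=3\kappa s_1$. Then $s_1\ge8\kappa t$ and $t'\le\Theta t$. Put also $J=\lfloor\eta/t\rfloor$ and $j=\lfloor\eta/s_1\rfloor$, so that $J\ge\eta/(2t)$ and $j\ge\eta/(2s_1)$.

\smallskip
\emph{The norm.} Let $u_1,\dots,u_N$ be new variables, and extend all valuations to polynomials in $u$ by taking the minimum over the coefficients. For $z\in\A^N$ and $y\in X$ with $\pi y=\pi z$, define
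\begin{align*}
F_0(z,y)&=\sum_{|\alpha|<J}D^\alpha\tilde f(z)\,(y-z)^\alpha,\\
F(z,y)&=F_0(z,y)+\tilde f(z)\sum_{i=1}^Nu_i(y_i-z_i)^j.
\end{align*}
Thus $F\in P[u]\otimes_AS$, and
\begin{equation}\label{vF}
v(F(z,y))=\min\big\{v(F_0(z,y)),\ v(\tilde f(z))+j\,v(y-z)\big\}.
\end{equation}
Since $P[u]$ is normal, the norm $Q$ of $F$ lies in $P[u]$. Where $\Delta(z)\ne0$, it is a product of $d$ factors:
\[
Q(z)=\prod_{y\in X,\ \pi y=\pi z}F(z,y).
\]

If $z$ lies in $B(\xi,t)$ or in $B(x,t)$, then \eqref{deriv} and \eqref{dom} give
\begin{equation}\label{coef}
v(D^\alpha\tilde f(z))\ \ge\ (1-\delta)M-t|\alpha|.
\end{equation}
If in addition $v(y-z)\ge s_1$, then Taylor's formula yields
\begin{equation}\label{taylor}
v\big(F_0(z,y)-f(y)\big)\ \ge\ (1-\delta)M+J(s_1-t)\ >\ M+\eta.
\end{equation}

\smallskip
\emph{The estimate near $\xi$.} Let $z$ be generic in $B(\xi,t')$. By \eqref{coef}, every factor of $Q(z)$ has valuation at least $(1-\delta)M-\eta$.

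One factor comes from $y=\xi_h$, where $h=\pi z-\pi\xi$. For this point \eqref{lift} gives $v(y-z)\ge t'-t\ge2\kappa s_1$, so the second term in \eqref{vF} is at least $M$. Moreover $v(f(y))\ge\nu_t(f)\ge(1-\delta/8)M$. By \eqref{taylor}, this factor has valuation at least $(1-\delta/8)M$. Adding up the $d$ factors, we obtain
\begin{equation}\label{lower}
\mu_{t'}(Q)\ \ge\ dM\Big(1-\delta+\frac{3\delta}{4d}\Big).
\end{equation}

\smallskip
\emph{The estimate near $x$.} Let $z$ be generic in $B(x,\lambda t')$. We claim that every factor of $Q(z)$ has valuation at most $M+\eta$. Since $v(\tilde f(z))\le v(f(x))=M$, this follows from \eqref{vF} when $v(y-z)<s_1$.

Suppose then that $v(y-z)\ge s_1$. In this case $y\in B(x,C_2s)$, so the two balls in \eqref{pigeon} may be centered at $y$. Put $r=(1+\deg\Delta)\lambda t'$. This number exceeds both $\lambda t'$ and $v(\Delta(y))$, and $s\le r\le Ls$.

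The series $h\mapsto f(y_h)$ converges on the polydisc $v(h)\ge r$. It has no zero there: the point $\pi z+h$ is again generic in $B(\pi x,\lambda t')$, so the norm of $f$ from $S$ to $A$ does not vanish at it. The series is therefore a unit of the Tate algebra, and its constant term dominates. This is the hypothesis of Proposition \ref{three}. Together with \eqref{pigeon}, that proposition gives
\[
v(f(y))\ \le\ f[x,s]+\eta\ \le\ M+\eta.
\]
The claim now follows from \eqref{taylor} and \eqref{vF}. Hence
\begin{equation}\label{upper}
v_{x,\lambda t'}(Q)\ \le\ dM\Big(1+\frac{\delta}{8d}\Big).
\end{equation}

Combining \eqref{dom}, \eqref{lower} and \eqref{upper}, we get
\[
1-\delta+\frac{3\delta}{4d}\ \le\ \lambda^{-1}+\frac{\delta}{8d}\ =\ 1-\delta+\frac{5\delta}{8d}.
\]
This is impossible, since $\delta>0$.
\end{proof}

\section{Further Applications and Examples}

We begin by passing from one valuation to several.

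\begin{proof}[Proof of Corollary \ref{C}]
Write $D=\sum a_iE_i$ with all $a_i>0$, and put $\nu^i=a_i^{-1}\ord_{E_i}$. Let $\xi^i$ and $\mu^i_t$ be the corresponding points and thickenings. We repeat the arguments of \S1.3 and \S3 with $\nu=\min_i\nu^i$ and $\mu_t=\min_i\mu^i_t$, for $t$ so large that $\nu^i_t=\nu^i$ for every $i$.

These minima are homogeneous under taking powers, they define graded families of ideals, and $\mu_t$ satisfies \eqref{deriv}. Only two steps use more than this: the inclusion $\frj\subseteq\frb_m$ in Lemma \ref{smooth}, and the estimate \eqref{lower}. Both are lower bounds for $\mu_t$, and their proofs apply to each $\mu^i_t$ separately.
\end{proof}

\begin{remark}
Izumi's theorem for Abhyankar valuations holds on analytically irreducible local domains \cite{RS}. Theorems \ref{A} and \ref{B} do not. Let $R$ be the local ring of $\CC[a,ab,b^2,c]$ at the origin. It is analytically irreducible, since its normalization is local. Let $\nu$ be the monomial valuation with $\nu(a)=\nu(c)=1$ and $\nu(b-c)=2$.

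Fix an even integer $m>0$, and let $w$ be the monomial valuation with $w(c)=1$ and $w(a)=w(b+c)=m$. Every $g\in R$ satisfies $g(0,-c,c)=g(0,c,c)$. It follows that $w(\fra_{m'})\ge m'$ for $m'\le m$. On the other hand, $a(b-c)^{m\ell/2}$ lies in $\fra_{m\ell}$ and has $w$-value $m+m\ell/2$. Letting $\ell\to\infty$ gives $e(m)\ge m/2$.
\end{remark}

We turn to bounded shifts at smooth points.

\begin{proof}[Proof of Theorem \ref{D}\textup{(i)}]
For $m>e$ we have $\fra_{m\ell}\subseteq\frm^\ell$ when $\ell\gg0$. So $\nu/\ord$ is bounded, and $\nu$ extends to a valuation on $\widehat R=\CC[[x,y]]$. Choose the coordinates so that $\nu(x)=1$, and realize $y$ by an element $\zeta$ of a field $\KK$ containing the Puiseux series in $x$. Let $T$ be the supremum of $v(\zeta-\varphi)$ over all Puiseux series $\varphi$. Then $A(\nu)=1+T$; see \cite[Chapter 4]{FJ}, where $A$ is called thinness.

For $0<t<T$, the ball $B(\zeta,t)$ contains a unique finite Puiseux series $\varphi_t$ whose exponents are all less than $t$. Let $M(t)$ be its degree over $\CC((x))$. This is the number of Galois conjugates of the ball, and $M(t)$ divides $M(t_0)$ for $t\le t_0$.

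A monic $f\in\CC[[x]][y]$ of degree at most $j$ has at most $\lfloor j/M(t)\rfloor$ roots in $B(\zeta,t)$. Therefore
\begin{equation}\label{floor}
\nu(f)\ \le\ \int_0^T\lfloor j/M(t)\rfloor\,dt.
\end{equation}
On the other hand, the minimal polynomial of $\varphi_{t_0}$ has degree $M(t_0)$ and value at least $M(t_0)\int_0^{t_0}dt/M(t)$. Hence $\alpha=\int_0^Tdt/M(t)$ is at most $\sup\nu/\ord$.

Let $j\ge1$ and $0<m<j\alpha$. Taking powers of one of these minimal polynomials, we see that $\fra_{m\ell}\widehat R$ contains a monic polynomial of degree at most $j\ell$ when $\ell\gg0$. Now reduce the inclusion $\fra_{m\ell}\subseteq\fra_{m-e}^\ell$ modulo $x$. By Weierstrass preparation, $\fra_{m-e}\widehat R$ contains a monic polynomial of degree at most $j$. So \eqref{floor} gives
\begin{equation}\label{lowershift}
e\ \ge\ m-\int_0^T\lfloor j/M(t)\rfloor\,dt.
\end{equation}
Take $j=2M(t_0)-1$ and let $m$ increase to $j\alpha$. We obtain
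\[
e\ \ge\ \int_0^{t_0}\Big(1-\frac1{M(t)}\Big)dt\ \ge\ t_0-\alpha.
\]
Letting $t_0\to T$ proves the inequality. Conversely, $A(\nu)<\infty$ implies a bounded shift by \cite[\S3]{Bl}.
\end{proof}

\begin{remark}\label{slow}
Take $\zeta=\sum_{i\ge1}x^{t_i}$, where $1<t_1<t_2<\cdots$ and $t_i$ has exact denominator $2^i$. Then $M(t)=2^i$ on $(t_i,t_{i+1}]$. If $\sum2^{-i}(t_{i+1}-t_i)$ converges, then $\sup\nu/\ord=\alpha$ is finite \cite{FJ}, so $\vol(\nu)>0$. The proof of \eqref{lowershift} gives
\[
e(j\alpha-1)\ \ge\ j\sum_{2^i>j}2^{-i}(t_{i+1}-t_i)\ -\ 1.
\]
The tails of a convergent series can tend to zero arbitrarily slowly. So no fixed rate holds in Theorem \ref{B}.
\end{remark}

In the plane, the rounding errors in \eqref{floor} all occur along the same curve, and so they add up. In dimension three they can be placed in different directions.

\begin{proof}[Proof of Theorem \ref{D}\textup{(ii)}]
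Let $k=\QQ(c_0,c_1,\dots)$, where the $c_i$ are independent variables. Put $n_i=2^{i+1}$ and $M_i=n_0\cdots n_{i-1}$, and define $b_0=1$ and $b_{i+1}=n_ib_i+1$. The ratios $b_i/M_i$ increase to a limit $\alpha\le2$, and $\alpha M_i-b_i\le2/n_i$. In $k[x,y_0,z_0]$ set
\[
y_{i+1}=z_i^{n_i},\qquad z_{i+1}=y_i^{n_i}+z_i^{n_i}-c_ix^{n_ib_i}.
\]
The finite products $x^j\prod_iy_i^{p_i}z_i^{q_i}$ with $0\le p_i,q_i<n_i$ form a $k$-basis of this ring.

Give $x$, $y_i$ and $z_i$ the weights $1$, $b_i$ and $b_i+1/n_i$. Let $\nu(f)$ be the least weight occurring in the expansion of $f$ in this basis. Products are rewritten in the basis by the rules
\[
z_i^{n_i}=y_{i+1},\qquad y_i^{n_i}=c_ix^{n_ib_i}-y_{i+1}+z_{i+1},
\]
which never lower the weight. So the associated graded ring is defined by the relations $z_i^{n_i}=y_{i+1}$ and $y_i^{n_i}=c_ix^{n_ib_i}$. It is free over $k[x]$, and it is obtained by adjoining roots of independent transcendentals, so it is a domain. Thus $\nu$ is a valuation centered at the origin.

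The Jacobian of $(x,y_i,z_i)$ is a non-zero constant times $\prod_{j<i}(y_jz_j)^{n_j-1}$. The form $d\log x\wedge d\log y_i\wedge d\log z_i$ has logarithmic poles on any log resolution. Writing $s_j=\nu(y_jz_j)$ and using $s_{j+1}\ge n_js_j+1$, we deduce that
\[
A(\nu)\ \ge\ 1+s_i-\sum_{j<i}(n_j-1)s_j\ \ge\ i
\]
for every $i$. Hence $A(\nu)=\infty$.

Now let $w\in\VV$, and put $\gamma_i=\min\{w(y_i),w(z_i),b_iw(x)\}/M_i$. Let $h\le\infty$ be the first index with $\gamma_h<b_hw(x)/M_h$. The sequence $\gamma_i$ is non-decreasing, and it is constant for $i\ge h$. Let $\gamma$ be its limit. Then $w(x)\ge\gamma/\alpha$ and $w(y_i)\ge b_i\gamma/\alpha$ for all $i$. Since $z_i^{n_i}=y_{i+1}$, expanding in the basis gives
\begin{equation}\label{wnu}
w\ \ge\ (\gamma/\alpha)\,\nu.
\end{equation}
We claim that for every integer $j\ge0$ there is a $g$ with $w(g)\le\gamma j$ and $\nu(g)\ge\alpha j-6$. If $h=\infty$, take $g=x^{\lfloor\alpha j\rfloor}$.

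Suppose that $h<\infty$. For $i\ge h$, the reductions of the points $[y_i:z_i]$ at $w$ evolve by the rule $[y:z]\mapsto[z^{n_i}:y^{n_i}+z^{n_i}]$. This rule sends $[1:0]$ to $[0:1]$, and from then on to points with positive rational coordinates. So $w(z_i)=\gamma M_i$ for all $i\ge h$ with at most one exception, and at the exceptional index $w(y_i)=\gamma M_i$.

Write $j=j'+\sum_{i\ge h}j_iM_i$ with $0\le j'<M_h$ and $0\le j_i<n_i$. Take
\[
g=x^{\lfloor j'b_{h-1}/M_{h-1}\rfloor}\prod_{i\ge h}z_i^{j_i},
\]
with $y_i$ in place of $z_i$ at the exceptional index, and with the first factor omitted if $h=0$. Then $w(g)\le\gamma j$. In the difference $\alpha j-\nu(g)$, the power of $x$ contributes at most $3$ and the exceptional factor at most $2$. The remaining factors contribute at most $\sum_i2/n_{i+1}\le1$. This proves the claim.

Taking $j=\lfloor m/\alpha\rfloor$ gives $w(\fra_{m-8})\le m\gamma/\alpha$. By \eqref{wnu}, it follows that $\fra_{m\ell}\subseteq\overline{\fra_{m-8}^\ell}$ for all $m$ and $\ell$. If $\ell\ge m$, then $m\ell\ge(m-2)(\ell+2)$. The Brian\c con--Skoda theorem in dimension three now gives
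\[
\fra_{m\ell}\ \subseteq\ \overline{\fra_{m-10}^{\ell+2}}\ \subseteq\ \fra_{m-10}^{\ell}.\qedhere
\]
\end{proof}

\end{document}
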